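# Parrondo's paradox for a two-armed slot machine: the Ethier–Lee conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-armed slot machine has hit frequencies $p_A\ne p_B$ and refunds $J$ coins after $J$ losses in a row. Ethier and Lee [*Ann. Appl. Probab.* **20** (2010) 1098–1125] proved that a periodic pattern of $r$ $A$s and $s$ $B$s exhibits the Parrondo effect when $r+s$ divides $J$. For the pattern $A^rB^s$ they conjectured four other sufficient conditions, of which only $J=2$ has been established. We prove that $\min(r,s)=1$ is sufficient and that $r+s\le J$ is not. The correct threshold is the product $rs$: every pattern exhibits the effect if $J\ge rs+14$, and for large $J$ it is enough that $J\ge rs$, which is best possible. Finally, the smallest lower bound on $p_A+p_B$ that forces the effect for every pattern is asymptotic to $J^{-1/2}$. The last conjectured condition, $p_A+p_B>1/3$, is sufficient for every pattern when $J\ge69$. It remains open for $3\le J\le68$.

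## 1. Introduction

The Mills Futurity, a slot machine of 1936, refunds ten coins after ten losses in a row. Responding to a question of Pyke (2003), Ethier and Lee (2010) used this award to construct a two-armed machine that exhibits Parrondo's paradox. Arms $A$ and $B$ give a nonzero payout with probabilities $p_A\ne p_B$. They share a counter of consecutive losses, and when it reaches $J\ge2$, the player receives $J$ coins and the counter is reset. Suppose that each arm is fair when played alone. The *Parrondo effect* is present for a strategy if the casino nevertheless wins in the long run.

Ethier and Lee established the effect for all random mixtures of the arms. For a periodically repeated pattern with $r\ge1$ $A$s and $s\ge1$ $B$s, their Theorem 5 establishes it when $r+s$ divides $J$. They observed that some hypothesis is needed, and conjectured that for the pattern $A^rB^s$ any one of the following would do:

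- (a) $J=2$;
- (b) $\min(r,s)=1$;
- (c) $r+s\le J$;
- (d) $p_A+p_B>1/3$.

They verified the case $r=s=1$. Part (a) was proved, for arbitrary patterns, by Liang and Chen (2023); see also Chen, Liang, Wang and Yan (2022). We know of no further results for $J\ge3$.

In Section 3 we prove part (b). In Section 4 we disprove part (c): if $J=15$ and both hit frequencies are small, a player who repeats $A^4B^4$ beats the casino. More generally, $A^rB^s$ does so whenever $r+s$ divides $J+1$ and $J<rs$.

Section 5 supplies the replacement for (c). The Parrondo effect is present for every arrangement of $r$ $A$s and $s$ $B$s if $J\ge rs+14$. Once $J$ exceeds an absolute constant, the optimal condition $J\ge rs$ suffices. Section 6 shows that the best constant in (d), with all patterns allowed, is asymptotic to $J^{-1/2}$, and that it is at most $1/3$ for $J\ge69$.

Two things are left unproved. We do not settle (d) for $3\le J\le68$, and we do not exclude finitely many exceptional pairs of a pattern and a value of $J$ with $rs\le J<rs+14$.

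## 2. The casino's win rate

Throughout, $J\ge2$, and $p_A,p_B\in(0,1)$ are distinct. Let $D$ be a pattern with $r\ge1$ $A$s and $s\ge1$ $B$s, extended periodically to all integer times. Put
$$n:=r+s,\qquad a:=1-p_A,\qquad b:=1-p_B,\qquad \tau:=b/a,$$
and let $q_t\in\{a,b\}$ be the probability of a loss at coup $t$. An award is paid when a win is followed by $J,2J,\ldots$ losses. Its asymptotic frequency is therefore
$$p_D^\circ=\frac1n\sum_{t=1}^n\sum_{l\ge1}(1-q_t)q_{t+1}\cdots q_{t+lJ};\tag{1}$$
see Ethier and Lee (2010), Sections 2, 3 and 6. Define
$$\phi(z):=\frac{1-z}{1-z^J},\qquad f(z):=z^J\phi(z)=\phi(z)-1+z.$$
The award frequencies of the two arms played alone are $f(a)$ and $f(b)$. With fair arms the casino wins $J\Delta/n$ per coup, where
$$\Delta:=rf(a)+sf(b)-np_D^\circ .$$
Thus the Parrondo effect is present if and only if $\Delta>0$.

Let $N_m:=ra^m+sb^m-\sum_{t=1}^nq_{t+1}\cdots q_{t+m}$. Then $N_0=N_1=0$ and
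$$\Delta=\sum_{l\ge1}(N_{lJ}-N_{lJ+1}).\tag{2}$$
Let $Q_m^{BB}$ (resp., $Q_m^{BA}$) be the sum of $q_{t+1}\cdots q_{t+m-1}$ over those $t\in\{1,\ldots,n\}$ for which coup $t$ uses $B$ and coup $t+m$ uses $B$ (resp., $A$). Multiply that product by $(q_t-a)(q_{t+m}-a)$, or by $(q_t-a)(q_{t+m}-b)$, and sum over a period. For $m\ge1$ this gives
$$N_{m+1}-2aN_m+a^2N_{m-1}=(a-b)^2(sb^{m-1}-Q_m^{BB}),\tag{3}$$
$$N_{m+1}-(a+b)N_m+abN_{m-1}=(a-b)^2Q_m^{BA}.\tag{4}$$

When $A$ is played alone, the counter has stationary distribution $\pi_a(j):=\phi(a)a^j$, $0\le j<J$. With $X:=a^J$, its mean and variance are
$$\nu=\frac a{1-a}-\frac{JX}{1-X},\qquad V=\frac a{(1-a)^2}-\frac{J^2X}{(1-X)^2}.$$
Put $\theta:=J-\nu$, so that $(J+1)/2<\theta<J$. Write $\overline m$ for the element of $\{1,\ldots,J\}$ congruent to $m$ modulo $J$. For $m\ge1$, define
$$h(m):=a^{m-\overline m}(\theta-\overline m),\qquad d_m:=\frac{d}{da}\pi_a(J-\overline m)=\phi(a)a^{J-1-m}h(m).$$

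**Lemma 1.** *Let $t_1<t_2<\cdots$ be the positive times at which $B$ is pulled. Then*
$$\Delta=(a-b)^2\phi(a)a^{J-2}\sum_{k\ge1}\tau^{k-1}\sum_{i=1}^s\bigl[h(k)-h(t_{i+k}-t_i)\bigr].\tag{5}$$

*Proof.* Let $e_j:=sb^{j-1}-Q_j^{BB}$. By (3), $N_m=(a-b)^2\sum_{j<m}e_j(m-j)a^{m-j-1}$. The coefficient of $(a-b)^2e_j$ in (2) is therefore
$$\frac d{da}\sum_{l:\,lJ\ge j}(1-a)a^{lJ-j}=d_j.$$
A pair $t_i,t_{i+k}$ at distance $j$ contributes $a^{j-1}\tau^{k-1}$ to $Q_j^{BB}$, and (5) follows. All the series converge absolutely. ∎

For $J=2$, the factor $(a-b)^2$ already appears in the formula of Liang and Chen (2023). We also need the following property of $\phi$.

**Lemma 2.** *$(z\phi(z))'''>0$ for $0<z\le1$.*

*Proof.* The value at $1$ is $(J^2-1)/(4J)$. Termwise differentiation of $\sum_{l\ge0}(z^{lJ+1}-z^{lJ+2})$ shows that $(1-z^J)^4(z\phi)'''/(Jz^{J-2})$ equals
$$(J^2-1)-(J+1)(J+2)z+(4J^2+2)z^J-(4J^2-4)z^{J+1}+(J^2-1)z^{2J}-(J-1)(J-2)z^{2J+1}.$$
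By Descartes' rule of signs, this polynomial has at most five positive zeros, counted with multiplicity. Four of them are at $1$. It is positive at $0$ and just to the left of $1$, so it has an even number of zeros in $(0,1)$, hence none. ∎

Below, square brackets as in $\phi[a,a,b]$ denote divided differences.

## 3. Patterns in which one arm appears once

**Theorem 1.** *If $\min(r,s)=1$, then the Parrondo effect is present for all $J\ge2$ and all $p_A\ne p_B$.*

*Proof.* We may assume that $s=1$, since we impose no order on $a$ and $b$. Ethier and Lee (2010), Section 6, proved the assertion for $D=AB$, so let $n\ge3$. With $\rho:=a^{n-1}b$, Lemma 1 reduces the theorem to
$$\sum_{k\ge1}\rho^kd_{kn}<H(b),\qquad\text{where } H(z):=\sum_{k\ge1}z^kd_k.\tag{6}$$
Let $C_K:=d_1+\cdots+d_K$. Since $C_J=C_0=0$, this sequence has period $J$. The list $\overline n,\overline{2n},\ldots,\overline{Jn}$ contains each multiple of $\gcd(n,J)$ in $\{1,\ldots,J\}$ exactly $\gcd(n,J)$ times. Hence, for every $u\ge0$,
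$$\#\{k\le J:\overline{kn}\le u\}\le u.\tag{7}$$
Finally, put $\kappa:=\theta-1=(J\phi(a)-1)/(1-a)$.

*Case 1: $J\phi(a)\le2$.* Here $(1-a)\kappa\le1$, which implies $d_1\ge\cdots\ge d_J$. By (7), $\sum_{k\le K}d_{kn}\le C_K$ for $K\le J$, and then for all $K$ by periodicity. Summation by parts bounds the left side of (6) by $H(\rho)$. Now
$$\sum_{k\ge1}b^k\pi_a(J-\overline k)=b\,\phi[a,b]+\frac b{1-b^J}.$$
Differentiating in $a$ gives $H(b)=b\,\phi[a,a,b]=(z\phi)[a,a,b]-\phi'(a)$. Thus $H'(b)=(z\phi)[a,a,b,b]>0$ by Lemma 2, and $H(\rho)<H(b)$.

*Case 2: $J\phi(a)>2$.* Let $L_K:=\sum_{k\le K}a^{k(n-1)}d_{kn}^+$. We will show that
$$L_K\le C_K\quad\text{for }K\le\theta,\tag{8}$$
$$JL_\infty<C_0+\cdots+C_{J-1}.\tag{9}$$

Suppose these hold. The difference $C_K-L_K$ is nonnegative for $K\le\theta$ and nonincreasing from there to $J-1$. Its sum over $0\le K<J$ is positive. Hence $\sum_{K\le N}(C_K-L_K)\ge0$ for $N<J$. Replacing $N$ by $N+J$ increases this sum, by (9). Two summations by parts now give
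$$H(b)-\sum_{k\ge1}\rho^kd_{kn}^+=(1-b)^2\sum_{N\ge0}b^N\sum_{K\le N}(C_K-L_K)>0,$$
which implies (6).

To prove (8), write $(\theta-j)^+=\int_0^\theta1_{\{j\le u\}}\,du$. It suffices to show that
$$\sum_{k\le K:\ \overline{kn}\le u}a^{kn-\overline{kn}-k}\le\sum_{1\le i\le\min(K,u)}a^{-i}.$$
By (7), the left side has at most $\min(K,u)$ terms. Let $k$ be the index of the $i$th term. If $kn\le J$, then $k=i$ and the term equals $a^{-i}$. Otherwise the term is at most $a^{J-k}\le1$. This proves (8).

The right side of (9) is $d\nu/da=V/a$, so we must show that $aJL_\infty<V$. Put
$$\lambda:=-\log a,\qquad\alpha:=J\lambda,\qquad Y:=e^{-2\alpha/3},\qquad U:=\frac\alpha{1-e^{-\alpha}}.$$
Since $U\ge J\phi(a)>2$, we have $J\ge3$, $\alpha>1.59$ and $Y<0.35$. Also $\kappa$ exceeds both $1/(1-a)$ and $J-1/(1-a)$, so $\kappa>3/2$.

Write $kn=lJ-j$ with $0\le j<J$. Then
$$aJL_\infty=J\phi(a)\sum_{k\ge1}a^{lJ-k}(j-\nu)^+.$$
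Because $n\ge3$, each nonzero term satisfies $a^{lJ-k}\le Y^la^{j/3}\le Y^la^{\max(1,\nu)/3}$. For fixed $l$, the values of $j$ are at least 3 apart. The sum of $(j-\nu)^+$ over them is therefore at most
$$\sum_{i\ge0}(\kappa-3i)^+\le(\kappa+3/2)^2/6.$$
For $l=1$ we have $j\le J-3$, and the bound improves to $(\kappa-1/2)^2/6$. Summing over $l$ and using $(2\kappa+1)(1-2Y)>1$, we obtain
$$aJL_\infty\le\frac{J\phi(a)}6\,(\kappa+1/2)^2\,\frac Y{1-Y}\,a^{\max(1,\nu)/3}.\tag{10}$$

If $\lambda\ge2$, the right side is at most $aJ^3e^{-4(J-1)/3}/[6(1-e^{-4})]<a/3$. On the other hand, $V\ge\pi_a(0)\pi_a(1)\ge a(1-a)^2>a/2$.

If $\lambda<2$, we use the estimates
$$\kappa+\frac12\le\frac{J(U-1)}\alpha,\qquad U\le1+\frac\alpha2+\frac{\alpha^2}{12},\qquad\lambda\nu\ge0.59-\frac\lambda2,\qquad V\ge\frac{a\lambda^2(J^2-1)}{(1-a)^2(12+\alpha^2)}.$$
The first three follow from $1\le(z/2)\coth(z/2)\le1+z^2/12$ and $\alpha>1.59$. The last follows from the formula for $V$ and
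$$\frac{1}{J^2\phi(a)^2a^{J-1}}=\frac1{J^2}\sum_{i,j=1}^J\cosh((i-j)\lambda)\ge1+\frac{(J^2-1)\lambda^2}{12}.$$
Since $J\phi(a)=U(1-a)/\lambda$, (10) yields
$$\frac{aJL_\infty}V\le\frac{\Gamma\,P(\alpha)}{6(e^{2\alpha/3}-1)},$$
where
$$P(\alpha):=\frac{(12+6\alpha+\alpha^2)(6+\alpha)^2(12+\alpha^2)}{1728},\qquad\Gamma:=\frac{(1-a)^3}{a\lambda^3}\,a^{\nu/3}\,\frac{J^2}{J^2-1}.$$
Using $\sinh z\le ze^{z^2/6}$, we get
$$\log\Gamma\le-0.196-\Bigl(\frac\lambda3-\frac{\lambda^2}8\Bigr)+\frac1{J^2-1}.$$
Here $\lambda/3-\lambda^2/8\ge\min(\lambda/4,1/6)\ge1/(J^2-1)$, so $\Gamma<5/6$. Expanding the exponential through degree 7 shows that $6(e^{2\alpha/3}-1)-\frac56P(\alpha)$ is at least
$$(1.9\alpha-2.5)+\alpha^2(0.43-0.015\alpha^2+0.0002\alpha^4)+\alpha^3(0.0185-0.0021\alpha^2+0.000069\alpha^4).$$
The first term is positive, and both quadratics in $\alpha^2$ have negative discriminant. This proves (9). ∎

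## 4. A counterexample

From now on we label the arms so that $a>b$. Put
$$\alpha:=-J\log a,\qquad\beta:=-J\log b,\qquad\gamma:=\frac{r\alpha+s\beta}n,\qquad\varepsilon:=\frac{\beta-\alpha}J.$$
Then $g:=e^{-\gamma/J}$ is the geometric mean of the $q_t$. Let $G:=g^J$. With $\Theta(u):=(e^u-1)/u$, define
$$F(u):=f(e^{-u/J})=\frac{\Theta(-u/J)}{J\,\Theta(u)}.$$
The function $JF(u)$ is analytic in $(u,1/J)$ near $u=0$, and
$$JF(u)=1-\frac{J+1}{2J}u+\frac{(J+1)(J+2)}{12J^2}u^2-\frac{(J+1)^2}{24J^3}u^3-\Bigl(\frac1{720}+O(J^{-1})\Bigr)u^4+\cdots.\tag{11}$$

We work with functions on $\mathbf Z/n\mathbf Z$, with inner product $\langle v,w\rangle:=n^{-1}\sum_tv_tw_t$. Let $(\mathbf Tv)_t:=v_{t-1}$ and $\mathbf U:=\mathbf T^J$. Let $\boldsymbol\Pi$ be the orthogonal projection onto the $\mathbf U$-invariant functions. It averages over residue classes modulo $d:=\gcd(n,J)$.

Let $x$ be the function of mean zero with
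$$x_t-x_{t-1}=\log(q_t/g)=\varepsilon\bigl(s/n-1_B(t)\bigr),$$
where $1_B$ indicates the times at which $B$ is pulled. Put
$$v:=e^x,\qquad w:=(1-q)v^{-1}=(\mathbf I-g\mathbf T)v^{-1}.$$
Since $q_{t+1}\cdots q_{t+m}=g^mv_{t+m}/v_t$, formula (1) becomes
$$p_D^\circ=\sum_{l\ge1}G^l\langle v,\mathbf U^lw\rangle=\frac G{1-G}\langle\boldsymbol\Pi v,\boldsymbol\Pi w\rangle+G\langle v,\mathbf U(\mathbf I-G\mathbf U)^{-1}(\mathbf I-\boldsymbol\Pi)w\rangle.\tag{12}$$

The next lemma is a special case of the Riesz rearrangement inequality on a cycle; compare Pruss (1998). We include a short proof.

**Lemma 3.** *On $\mathbf Z/m\mathbf Z$, let $\mathbf L:=2\mathbf I-\mathbf T-\mathbf T^{-1}$, restricted to functions of mean zero, and let $\mu\ge0$. Among sets $E$ of size $k$, the quantity*
$$\langle1_E-k/m,\ (\mu\mathbf I+\mathbf L)^{-1}(1_E-k/m)\rangle$$
*is maximized by an interval. For $\mu=0$ the maximum is $K(K+2)/(12m^2)$, where $K:=k(m-k)$.*

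*Proof.* The quantity has the form $\sum_{t,t'\in E}\mathcal G(t-t')$, with $\mathcal G$ periodic and convex on $\{0,\ldots,m\}$. Indeed, the second difference of $\mathcal G$ at an interior point is a positive multiple of an entry of the positive matrix $((\mu+2)\mathbf I-\mathbf T-\mathbf T^{-1})^{-1}$ if $\mu>0$, and is a positive constant if $\mu=0$.

List $E$ periodically as $\cdots<e_1<e_2<\cdots$. For $0<j<k$, the $k$ gaps $e_{i+j}-e_i$ lie in $[j,m-k+j]$ and have sum $jm$. For an interval, each gap is at an endpoint of this range. Convexity gives the first assertion.

For $\mu=0$, the maximum is the variance of a periodic sequence that rises $m-k$ times by $k/m$ and then falls $k$ times by $(m-k)/m$. This variance is $(K/m)^2[1/12+1/(6K)]$. ∎

In particular, with equality for $D=A^rB^s$,
$$\|x\|\le S:=\varepsilon\Lambda,\qquad\text{where }\Lambda^2:=\frac{rs(rs+2)}{12n^2}.\tag{13}$$

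**Theorem 2.** *Let $D=A^rB^s$, and suppose that $r+s$ divides $J+1$. As $(p_A,p_B)\to(0,0)$ with $p_A\ne p_B$,*
$$\frac\Delta{(p_A-p_B)^2}\to\frac{rs(J+1)(J-rs)}{12(r+s)J}.$$
*If also $J<rs$, then $\Delta<0$ for all sufficiently small $p_A\ne p_B$.*

**Remark.** The choice $r=s=4$, $J=15$ disproves (c). The choice $J=r+s-1$ gives a counterexample whenever $r,s\ge2$. So Theorem 1 covers exactly the pairs $(r,s)$ for which the effect is always present. Taking $r=2$ shows that the theorem of Liang and Chen extends to no $J\ge3$.

*Proof of Theorem 2.* Here $d=1$ and $\mathbf U=\mathbf T^{-1}$. The first term on the right of (12) is
$$f(g)\langle v,1\rangle\langle v^{-1},1\rangle=F(\gamma)+J^{-1}S^2+o(\varepsilon^2).$$
On functions of mean zero, $\mathbf U(\mathbf I-G\mathbf U)^{-1}(\mathbf I-g\mathbf T)$ tends to $-\mathbf I$. Since $v^{\pm1}=1\pm x+O(\varepsilon^2)$, the second term is $S^2+o(\varepsilon^2)$. Therefore
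$$p_D^\circ-F(\gamma)=\frac{rs\,\varepsilon^2}{n^2}\cdot\frac{(J+1)(rs+2)}{12J}+o(\varepsilon^2).$$
By (11) and Taylor's theorem at $\gamma$,
$$\frac{rF(\alpha)+sF(\beta)}n-F(\gamma)=\frac{rs\,\varepsilon^2}{n^2}\cdot\frac{(J+1)(J+2)}{12J}+o(\varepsilon^2).$$
Subtract, and use $\varepsilon\sim p_B-p_A$. ∎

## 5. The threshold $J=rs$

**Theorem 3.** *There is an absolute constant $J_0$ with the following property. If $J\ge rs+14$, or if $J\ge\max(rs,J_0)$, then the Parrondo effect is present for every pattern with $r$ $A$s and $s$ $B$s and all $p_A\ne p_B$.*

**Remark.** Suppose that $J\ge J_0$ and that $r+s$ divides $J+1$. By Theorems 2 and 3, $A^rB^s$ exhibits the effect for all $p_A\ne p_B$ if and only if $J\ge rs$. We have not computed $J_0$.

By Theorem 1, we may assume in this section that $r,s\ge2$ and $J\ge\max(rs,18)$. We must show that $R>R'$, where
$$R:=\frac{rF(\alpha)+sF(\beta)}{nF(\gamma)},\qquad R':=\frac{p_D^\circ}{F(\gamma)}.$$
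Put
$$y:=\beta-\gamma,\qquad\eta:=sy=r(\gamma-\alpha),\qquad\delta:=\frac\eta J=\frac{rs\,\varepsilon}n.$$
Then
$$\gamma\ge s\delta,\qquad r\gamma\ge2y,\qquad S^2=\frac{\eta^2}{12rs}\cdot\frac{rs+2}{J^2}.\tag{14}$$
We also use the function
$$\omega(y):=\frac{12}{y^2}\Bigl(\frac y2\coth\frac y2-1\Bigr).$$
The partial fraction expansion of $\coth$ shows that $\omega$ is decreasing for $y>0$. Lambert's continued fraction gives $\omega(y)\ge(1+y^2/60)^{-1}$.

**Lemma 4.** *With $m:=-F'(\gamma)/F(\gamma)$, we have $m\ge(\log\Theta)'(\gamma)>1/2$ and*
$$R-1\ge\frac{\eta^2}{rs}\,\frac{F[\gamma,\gamma,\beta]}{F(\gamma)}\ge\frac{\eta^2}{rs}\Bigl[\frac{\omega(y)}{12}+\Bigl(m-\frac12\Bigr)\frac{1-1/\Theta(y)}y\Bigr].\tag{15}$$

*Proof.* We have $R-1=\eta^2F[\alpha,\gamma,\beta]/(rsF(\gamma))$. With $z=e^{-u/J}$, Lemma 2 gives
$$-J^3F'''(u)=z^2(z\phi)'''+zf'(z)>0.$$
This proves the first inequality in (15).

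Since $\log\Theta$ is increasing and convex, $(-\log F)'\ge(\log\Theta)'$ and $(-\log F)''\le(\log\Theta)''$. Moreover,
$$(\log\Theta)''(u)=\frac1{u^2}-\frac1{4\sinh^2(u/2)}$$
is decreasing for $u>0$, because $\cosh z<(\sinh z/z)^3$. Taylor's formula now gives
$$\log\frac{F(\gamma)}{F(\beta)}\le(m-1/2)y+\log\Theta(y).$$
Hence $F(\beta)/F(\gamma)\ge[1-(m-1/2)y]/\Theta(y)$. Add $my-1$, divide by $y^2$, and use $1/\Theta(y)-1+y/2=y^2\omega(y)/12$. ∎

To bound $R'$, let $\mu:=(1-G)^2/G=4\sinh^2(\gamma/2)$ and $\mathbf L:=2\mathbf I-\mathbf U-\mathbf U^{-1}$. Define the seminorm
$$\|z\|_*^2:=\langle z,\mu(\mu\mathbf I+\mathbf L)^{-1}(\mathbf I-\boldsymbol\Pi)z\rangle=(1-G)^2\|(\mathbf I-G\mathbf U)^{-1}(\mathbf I-\boldsymbol\Pi)z\|^2.$$
Clearly $\|z\|_*\le\|(\mathbf I-\boldsymbol\Pi)z\|$.

**Lemma 5.** *If $|E|\le\min(r,s)$, then $\|1_E\|_*\le\gamma\zeta\Lambda$, where $\zeta>0$ is given by*
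$$\zeta^2:=1-\frac{6y^2}{\pi^2(\pi^2+y^2)}\quad\text{if }d=1,\qquad\zeta^2:=\frac23\quad\text{if }d\ge2.$$
*If $y\le3.6$, then $\omega(y)>0.82$ and $\zeta<\omega(y)$.*

*Proof.* Let $k:=|E|\ge1$ and $K:=k(n-k)\le rs$. Since $\gamma^2/\mu\ge1-\gamma^2/12$, each eigenvalue $\lambda\in(0,4]$ of $\mathbf L$ satisfies
$$\frac{\mu}{\mu+\lambda}\le\frac{\gamma^2}{\lambda}\cdot\frac1{1+\gamma^2(1/\lambda-1/12)}\le\frac{\gamma^2}\lambda.\tag{16}$$

Suppose that $d\ge2$. Let $k_i$ be the number of points of $E$ in the $i$th cycle of $\mathbf U$, and put $K_i:=k_i(n/d-k_i)$. Then $K_i\le rs/2$, and $\sum_iK_i\le K/d$ by concavity. By (16) and Lemma 3,
$$\|1_E\|_*^2\le\frac{\gamma^2d}{12n^2}\sum_iK_i(K_i+2)\le\gamma^2\Lambda^2\,\frac{rs/2+2}{rs+2}\le\frac23\gamma^2\Lambda^2.$$

Suppose that $d=1$. By Lemma 3 we may take $E$ to be an interval of the cycle of $\mathbf U$. Fourier expansion gives
$$\|1_E\|_*^2=\sum_{j=1}^{n-1}\frac{\mu\lambda_j}{\mu+\lambda_j}W_j,\qquad\lambda_j:=4\sin^2\frac{\pi j}n,\qquad W_j:=\frac{\sin^2(\pi jk/n)}{4n^2\sin^4(\pi j/n)},$$
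and $\sum_jW_j=K(K+2)/(12n^2)\le\Lambda^2$. The fraction of this sum contributed by $j=1$ and $j=n-1$ is
$$\frac{6\sin^2(\pi k/n)}{K(K+2)\sin^4(\pi/n)}\ge\frac6{\pi^2}.$$
For $k=1$ the inequality is immediate. For $k\ge2$ it follows from $K\ge n$ and
$$\frac{\sin\pi t}{\pi t(1-t)}=\prod_{i\ge1}\Bigl(1+\frac{t(1-t)}{i(i+1)}\Bigr)\ge1+t(1-t),\qquad 0<t<1.$$
For these two indices, (14) gives
$$\gamma^2(1/\lambda_j-1/12)\ge r^2\gamma^2/(4\pi^2)\ge y^2/\pi^2.$$
The bound on $\|1_E\|_*$ now follows from (16).

Finally, let $y\le3.6$. Then $\omega(y)\ge1/1.216>0.82>\sqrt{2/3}$, and
$$1-\omega(y)^2\le\frac{y^2}{30+3y^2/4}<\frac{6y^2}{\pi^2(\pi^2+y^2)}.\qquad∎$$

**Lemma 6.** *We always have $R'\le(1+e^\delta)/2$. If $\eta\le7.2$, then*
$$R'-1\le S^2\bigl[4.4+(J+6.5)\zeta\bigr]\le S^2(J+12)\,\omega(y).\tag{17}$$

*Proof.* Any $j\le n$ consecutive coups contain between $(j-r)^+$ and $\min(j,s)$ $B$s. Averaging $x_t-x_{t-j}$ over $0\le j<n$ therefore gives $|x_t|\le\delta/2$. By the series in (12),
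$$R'\le(\max v)\langle v^{-1},1\rangle\le e^{\delta/2}\cosh(\delta/2)=(1+e^\delta)/2.$$

Now let $\eta\le7.2$, so that $y\le3.6$ and $\delta\le0.4$. Put $\chi:=\Theta(\delta/2)$. Then
$$\chi^2\le1.23,\qquad\chi e^{\delta/2}\le1+0.89\delta,\qquad\|v^{\pm1}-1\|\le\chi S.$$
Write $R'=R_1+R_2$ according to the two terms on the right of (12).

Let $P:=(\boldsymbol\Pi v)(\boldsymbol\Pi v^{-1})$. On each residue class modulo $d$, $P$ is the average of $\cosh(x_t-x_{t'})$ over pairs in that class. So $P-1$ lies between $0$ and $\chi^2$ times the variance of $x$ on the class. In particular, $P-1\le\chi^2\delta^2/4$ and $\langle P-1,1\rangle\le\chi^2S^2$. The arithmetic mean–geometric mean inequality gives
$$\langle\boldsymbol\Pi v,\mathbf T\boldsymbol\Pi v^{-1}\rangle\ge1+\langle\log P,1\rangle.$$
Using $g/(1-g)\le J/\gamma$ and $\gamma\ge2\delta$, we obtain
$$R_1\le\langle P,1\rangle+\frac g{1-g}\langle P-1-\log P,1\rangle\le1+\chi^2S^2\Bigl(1+\frac{\eta\chi^2}{16}\Bigr).\tag{18}$$
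If $d=1$, we have simply $R_1=P\le1+\chi^2S^2$.

By the Cauchy–Schwarz inequality, $R_2\le\chi S\|w\|_*/(1-g)$. If $s\le r$, let $E$ be the set of $B$ times and put $p_*:=p_A$. Otherwise, let $E$ be the set of $A$ times and put $p_*:=p_B$. Then
$$w=p_*v^{-1}\pm(a-b)1_Ev^{-1},\qquad1_Ev^{-1}=\int_0^{e^{\delta/2}}1_{E\cap\{v^{-1}>u\}}\,du.$$
Lemma 5 and the triangle inequality give
$$R_2\le\frac{p_*}{1-g}\,\chi S\,\|v^{-1}\|_*+J\xi\chi e^{\delta/2}\zeta S^2,\qquad\xi:=\frac{(a-b)/\varepsilon}{(1-g)/(\gamma/J)}.\tag{19}$$
The numerator and denominator of $\xi$ are the averages of $e^{-u/J}$ over $[\alpha,\beta]$ and $[0,\gamma]$, so $\xi\le1$. Since $1-g\ge(rp_A+sp_B)/n$, the ratio $p_*/(1-g)$ is at most 1 if $s\le r$, and at most 2 otherwise. Also $\|v^{-1}\|_*\le\chi S$. Adding (18) and (19) proves the first inequality in (17). The second follows from Lemma 5. ∎

*Proof of Theorem 3.* We treat the two hypotheses together. Under the second we may assume that $J<rs+14$, so that $rs$ is large when $J$ is.

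*Case 1: $\delta\ge1$.* Because $\log\Theta$ is convex, with derivative at least $1/2$ on $[0,\infty)$,
$$R\ge\frac rn\,\frac{F(\alpha)}{F(\gamma)}\ge\frac rn\,\Theta(J\delta/r)\ge\frac rn\,\Theta(s)\,e^{(J-rs)/(2r)}\,e^{\delta-1}.$$
If $J\ge rs+14$, the coefficient of $e^{\delta-1}$ is at least $s(r+7)/(r+s)\ge2$. If $rs\ge8$, then already $r\Theta(s)/n\ge2$. In either case $R\ge2e^{\delta-1}>(1+e^\delta)/2\ge R'$.

*Case 2: $\delta<1$ and $\eta>7.2$.* By (15) and $y\le\eta/2$,
$$R-1\ge\frac\delta2\cdot\frac{cJ}{rs},\qquad c:=2\coth\frac\eta4-\frac8\eta\ge\max\Bigl(1.001,\ 2-\frac8\eta\Bigr).$$
By Lemma 6 it suffices that $cJ/(rs)>\Theta(\delta)$.

If $J\ge rs+14$, then $J/(rs)>1+14\delta/\eta$. The inequality $c(1+14\delta/\eta)\ge1+\delta$ holds at $\delta=0$ and at $\delta=1$, hence in between. Since $1+\delta>\Theta(\delta)$, we are done.

If $J\ge rs$ is large, then $c>\Theta(\delta)$. For $\delta\le0.001$ this follows from $c\ge1.001$. For larger $\delta$ it follows from $c\ge2-8000/J>\Theta(1)$.

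*Case 3: $\eta\le7.2$.* By (14), (15) and (17), it suffices that $J^2>(rs+2)(J+12)$. This holds if $J\ge rs+14$, which completes the proof under the first hypothesis.

It remains to exclude a sequence of counterexamples in Case 3 with $rs\le J<rs+14$ and $J\to\infty$. Along such a sequence, $(rs+2)(J+12)/J^2\to1$. Thus a fixed relative improvement of either estimate, along a subsequence, gives a contradiction. The first bound in (17) provides one if $d\ge2$, or if $y$ stays away from 0. The last term in (15) provides one if $\gamma$ stays away from 0. We may therefore assume that $d=1$, $y\to0$ and $\gamma\to0$.

Put $Z:=\eta^2(J+1)(J+2)/(12rsJ^2)$, and note that $y/J\le\delta\le\gamma/s$. By (11) and the first inequality in (15),
$$\frac{R-1}Z\ge1+\frac\gamma2-\frac y{2J}-\frac{y^2}{60}+o(\gamma+y^2).\tag{20}$$
In (19) we have
$$\chi e^{\delta/2}=1+\frac{3\delta}4+o(\gamma),\qquad\xi\le1-\frac y{2J}+o(\gamma),\qquad\zeta=1-\frac{3y^2}{\pi^4}+o(y^2).$$
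Moreover, since $n\to\infty$ and $n/J\le1/2+o(1)$,
$$\|v^{-1}\|_*\le\frac{\sqrt\mu}{2\sin(\pi/n)}\,\chi S\le(1+o(1))\frac{J\gamma}{4\pi}\,S.$$
Together with $R_1\le1+\chi^2S^2$ and $(J+1)S^2\le Z$, these give
$$\frac{R'-1}Z\le1+\Bigl(\frac{3\delta}4+\frac{p_*}{1-g}\cdot\frac\gamma{4\pi}\Bigr)-\frac y{2J}-\frac{3y^2}{\pi^4}+o(\gamma+y^2).\tag{21}$$
If $s\le r$, the term in parentheses is at most $(3/8+1/(4\pi))\gamma$. If $s>r$, then $s\ge3$, and it is at most $(1/4+1/(2\pi))\gamma$. Both bounds are less than $0.46\gamma$. Since $3/\pi^4>1/60$, (20) and (21) give $R>R'$ eventually, a contradiction. ∎

## 6. Lower bounds on the hit frequencies

Let $c_J$ be the least $c\ge0$ such that the Parrondo effect is present for every pattern whenever $p_A\ne p_B$ and $p_A+p_B>c$.

**Theorem 4.** *We have $\sqrt J\,c_J\to1$ as $J\to\infty$, and $c_J\le1/3$ for all $J\ge69$.*

**Remark.** The lower bound comes from the patterns $A^{J-1}B^2$, so the same asymptotic formula holds if only patterns $A^rB^s$ are allowed. The proof also shows that (d) is false at $J=5$ if $1/3$ is replaced by $0.32$.

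Recall that $p_A<p_B$, so that $\tau<1$. We give two sufficient conditions, each valid for all patterns.

**Lemma 7.** *If $p_A\ge3/(J+2)$, then $\Delta>0$.*

*Proof.* Put $\ell_m:=a^{1-m}Q_m^{BA}$ and $u_m:=\ell_1+\cdots+\ell_m$, with $u_0:=0$. By (4),
$$N_m=(a-b)^2a^{m-2}\Omega_m,\qquad\Omega_m:=\sum_{j=0}^{m-1}\tau^{m-1-j}u_j.$$
Split the sum defining $Q_{i+j}^{BA}$ according to the arm used at time $t+i$. Since every $q_t\le a$, this gives $\ell_{i+j}\le\ell_i+\ell_j$. Hence $j\ell_{j+1}\le2u_j$, so $u_j/[j(j+1)]$ is nonincreasing.

Fix $m\ge2$ and put $c:=u_m/[m(m+1)]$. For $0\le i<m$,
$$\sum_{j=i}^{m-1}(u_{j+1}-u_j)\le c\,[m(m+1)-i(i+1)]\le\frac{3c}{m-1}\sum_{j=i}^{m-1}j(j+1)\le\frac3{m-1}\sum_{j=i}^{m-1}u_j.$$
The weights $\tau^{m-1-j}$ increase with $j$. A nonnegative combination of these inequalities therefore gives $\Omega_{m+1}-\Omega_m\le3\Omega_m/(m-1)$. Thus
$$N_{m+1}\le a\,\frac{m+2}{m-1}\,N_m.$$
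Here $N_m>0$ because $\ell_1>0$. Since $a\le(J-1)/(J+2)$, every term of (2) is nonnegative, and those with $l\ge2$ are positive. ∎

**Lemma 8.** *Suppose that, for some integer $M$ with $1\le M\le(J-1)/2$,*
$$\frac{(1-\tau)^{-2}-1}{J-M}+(J-1)\sum_{k\ge M+2}k\tau^{k-1}<1.\tag{22}$$
*Then $\Delta>0$.*

*Proof.* For $i<j$ put $\psi(i,j):=h(j-i)-h(t_j-t_i)$, and let
$$\Psi_k^\pm:=\sum_{i=1}^s\psi(i,i+k)^\pm.$$
By Lemma 1, we must show that $\sum_k\tau^{k-1}\Psi_k^-<\sum_k\tau^{k-1}\Psi_k^+$.

First let $k=j-i\le M+1$, so that $k<\theta$. Put $\psi_0(i,j):=\overline{t_j-t_i}-(j-i)$, and write $t_j-t_i=lJ+\sigma$ with $1\le\sigma\le J$. Then
$$\psi(i,j)=(1-X^l)(\theta-k)+X^l\psi_0(i,j)\ge X^l\psi_0(i,j).\tag{23}$$
Suppose that $\psi_0(i,j)=-e<0$, so that $e=k-\sigma\le M$. Call an index $m$ with $i<m<j$ *outside* if $\overline{t_m-t_i}\ge\sigma$. For such an index, $\overline{t_m-t_i}+\overline{t_j-t_m}$ exceeds $\sigma$ and is congruent to it modulo $J$. Hence
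$$\psi_0(i,m)+\psi_0(m,j)\ge J-e\ge J-M.$$
The remaining intermediate times occupy at most $\sigma-1$ residue classes. Any two of them in the same class, with indices $m<m'$, satisfy $\psi_0(m,m')\ge J-M$. There are $k-1$ intermediate indices, so the number of outside indices plus the number of such pairs is at least $e$.

It follows that the sum of $\psi_0^+$ over the proper subintervals of $[i,j]$ is at least $(J-M)e$. For a subinterval, the exponent $l$ in (23) is no larger than for $[i,j]$. So the corresponding sum of $\psi^+$ is at least $(J-M)\psi(i,j)^-$. Summing over a period gives
$$\Psi_k^-\le\frac1{J-M}\sum_{k'<k}(k-k'+1)\Psi_{k'}^+,\qquad k\le M+1.\tag{24}$$

For longer intervals we use
$$h(m+u)-h(m)\le(J-1)[h(1)-h(1+u)],\qquad m\ge1,\ u\ge0.\tag{25}$$
Write $u=lJ+e$ with $0\le e<J$. The bracket equals $(1-X^l)(\theta-1)+X^le$, which is positive if $u>0$. Since $h(m+J)=Xh(m)$, it suffices to prove (25) for $m\le J$. The left side is then
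$$(1-X^l)(m-\theta)+X^l[h(m+e)-h(m)].$$
Now $m-\theta\le\theta-1$. Also $h(m+e)-h(m)\le(J-1)e$, because $h\le\theta-1$ and $h(m)\ge\theta-J$. This proves (25).

Apply (25) successively with $u=t_{i+1}-t_i-1,\ldots,t_{i+k}-t_{i+k-1}-1$, and sum over $i$. We obtain $\Psi_k^-\le(J-1)k\Psi_1^+$ for all $k$. With (24), this bounds $\sum_k\tau^{k-1}\Psi_k^-$ by the left side of (22) times $\sum_k\tau^{k-1}\Psi_k^+$. The latter sum is positive because $\Psi_1^+>0$. ∎

*Proof of Theorem 4.* For the upper bounds, Lemma 7 allows us to assume that $p_A<3/(J+2)$.

Suppose that $p_A+p_B>c/\sqrt J$ with $c>1$ fixed. Then $1-\tau\ge c/\sqrt J-6/J$. With $M=\lfloor J^{2/3}\rfloor$, the left side of (22) is at most $c^{-2}+o(1)$. Hence $\limsup\sqrt J\,c_J\le1$.

Suppose instead that $p_A+p_B>1/3$ and $J\ge69$. Then
$$1-\tau>\frac{1/3-2p_A}{1-p_A}\ge\frac{J-16}{3(J-1)}\ge\frac14.$$
With $M=\lfloor(J-1)/2\rfloor\ge34$, the left side of (22) is at most
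$$\frac{15}{35}+(2M+1)(4M+20)(3/4)^{M+1}<0.43+0.46<1.$$
Hence $c_J\le1/3$.

For the lower bound take $D=A^{J-1}B^2$. The two values of $t_{i+k}-t_i$ are congruent to $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$ modulo $J$. Fix $b$ and let $a\to1$. By dominated convergence, $b$ times the double sum in (5) tends to
$$Jb+\frac{(1+b)^2}b\,\Sigma(b^2)-2\Sigma(b),$$
where
$$\Sigma(z):=\sum_{k\ge1}\overline k\,z^k=\frac z{(1-z)^2}-\frac{Jz^{J+1}}{(1-z)(1-z^J)}.$$
This limit simplifies to
$$\frac{b\,[\,Jp_B(p_B+2b^J)+b^{2J}-1\,]}{p_B^2(1-b^{2J})}.$$
Whenever the bracket is negative, the Parrondo effect fails for all small $p_A$, so $c_J>p_B$. If $p_B=c/\sqrt J$ with $0<c<1$, the bracket tends to $c^2-1$. Hence $\liminf\sqrt J\,c_J\ge1$. For $J=5$ and $p_B=0.32$ the bracket is less than $-0.001$, which justifies the remark. ∎
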